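\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\Cdet}{\mathsf{C}_{\mathrm{det}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinStoch}{\mathsf{FinStoch}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\Gauss}{\mathsf{Gauss}}
\newcommand{\SetMulti}{\mathsf{SetMulti}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
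\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=3pt}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[Bahadur's theorem in arbitrary Markov categories]{Bahadur's theorem in arbitrary Markov categories and the existence of minimal sufficient statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 62B05, 60A05; Secondary: 62A01, 62B15, 18M05}

\begin{abstract}
We prove that a complete sufficient statistic is minimal sufficient in \emph{every} Markov category. This removes both hypotheses of Fritz's synthetic Bahadur theorem, namely strict positivity and the prior existence of a minimal sufficient statistic. It follows from a conditional independence theorem which also contains Basu's theorem. Under strict positivity, completeness can be weakened to a rigidity condition, which we show to be equivalent to minimality for all standard Borel models, dominated or not. The synthetic Fisher--Neyman theorem, in contrast, is equivalent to strict positivity, and it can fail in a positive Markov category.

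We also take up Fritz's problem on the existence of minimal sufficient statistics. They can be constructed as colimits when conditional distributions, supports and a dense prior are available. Counterexamples show that neither the conditional distributions nor the prior can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Markov category is a setting in which noisy maps can be composed and run side by side, and in which data can be copied and discarded. Fritz~\cite{fritz} showed that this is enough to define sufficiency, completeness and minimality of statistics, and he proved synthetic versions of the theorems of Fisher--Neyman, Basu and Bahadur. One purpose of such proofs is to find out which properties of probability a theorem depends on. In this respect the three results of~\cite{fritz} differ. Basu's theorem is proven for all Markov categories. The Fisher--Neyman theorem assumes an axiom called \emph{strict positivity}, which reflects the nonnegativity of probabilities. Bahadur's theorem~\cite[Theorem~16.3]{fritz} assumes strict positivity, and also that the model is already known to have a minimal sufficient statistic.

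Both assumptions are real restrictions. Positivity fails for signed kernels~\cite[Example~11.27]{fritz} and for quasi-Borel spaces~\cite{dilations}, while minimal sufficient statistics can fail to exist even for standard Borel spaces. Under which conditions they do exist is left open as~\cite[Problem~16.4]{fritz}, with the suggestion that suitable colimits should be enough.

In this paper we determine which of these assumptions are needed. Bahadur's theorem needs neither of them, whereas the Fisher--Neyman theorem needs strict positivity in full. Colimits do yield minimal sufficient statistics, but only in combination with further hypotheses.

\subsection*{Summary}

The sections are organized as follows.

\begin{itemize}[leftmargin=.7cm]
\item Section~\ref{sec_suff} recalls the statistical notions, allowing statistics to be randomized, and gives a criterion for a morphism to factor through a sufficient one (Lemma~\ref{criterion}).

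\item Section~\ref{sec_main} proves our main result (Theorem~\ref{main}). It says that a complete sufficient statistic is independent of any part of the data, given a sufficient statistic for that part. One extreme case is Basu's theorem. The other leads to the following (Corollary~\ref{bahadur}).
\begin{thm*}
In any Markov category, a complete sufficient statistic for any statistical model is minimal sufficient.
\end{thm*}

\item Section~\ref{sec_rigid} weakens completeness to \emph{rigidity}, which asks that only the identity preserve the model. This is enough for minimality under strict positivity (Theorem~\ref{rigid_min}), though not in general (Example~\ref{rigid_ex}). For standard Borel spaces it cannot be weakened further (Theorem~\ref{borel}).
\begin{thm*}
In $\BorelStoch$, a sufficient statistic $s$ for a model $p$ is minimal sufficient if and only if $sp$ is rigid.
\end{thm*}

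\item Section~\ref{sec_FN} shows that the Fisher--Neyman theorem of~\cite{fritz} holds in a Markov category if and only if the category is strictly positive (Theorem~\ref{FN}). It also constructs a positive Markov category which is not strictly positive (Example~\ref{pos_ex}).

\item Section~\ref{sec_exist} introduces \emph{dense priors}, an abstract form of domination, and proves an existence theorem (Theorem~\ref{existence} with Proposition~\ref{colimits}).
\begin{thm*}
Suppose that $\cC$ has conditional distributions, supports of states and deterministic colimits. Then every model with a dense prior has a minimal sufficient statistic.
\end{thm*}

\item Section~\ref{sec_counter} shows that this theorem becomes false if either the conditional distributions or the dense prior are dropped. Our conditions for existence are sufficient ones, and we do not characterize all categories in which every model has a minimal sufficient statistic.
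\end{itemize}

\subsection*{Discussion of prior work}

We build on~\cite[Sections~13--16]{fritz}, which in turn builds on work of Golubtsov and of Cho and Jacobs~\cite{cho_jacobs}. To our knowledge, the hypotheses of the three theorems proven there have not been weakened since. The other related work is as follows.

\begin{itemize}[leftmargin=.5cm]
\item In measure-theoretic statistics, the minimality of complete sufficient statistics goes back to Lehmann and Scheff\'e~\cite{LS}, and to Bahadur~\cite{bahadur57} in the form without an existence assumption. Thus the instance of Corollary~\ref{bahadur} in $\Stoch$ is classical. Its usual proof compares variances of conditional expectations, a tool which a general Markov category does not offer. Our Lemma~\ref{transfer} isolates the argument of Basu~\cite{basu}, also used in~\cite{fritz}. Treating such theorems through conditional independence is an idea found in Dawid~\cite{dawid} and in Basu and Pereira~\cite{BP}.

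\item In categorical probability, Jacobs~\cite{jacobs} relates sufficient statistics to split idempotents. Strict positivity is studied in~\cite{dilations} under the name \emph{relative positivity}, and the diagram of implications given there records only one direction between it and positivity. Section~\ref{sec_FN} uses the viewpoint of that paper that positivity is a statement about morphisms with a deterministic marginal. Supports are developed in~\cite{supports}.

\item Rigidity is the almost sure version of the condition by which Kuramochi~\cite{kuramochi} defines minimal sufficient experiments on von Neumann algebras. He relates it to minimal sufficient subalgebras by a mean ergodic theorem; see also Luschgy~\cite{luschgy} for sufficiency and invariance in Le Cam's framework. In the operator algebraic setting a minimal reduction always exists, whereas a Borel statistic has to be a single map that works for all parameters. To obtain one, we use ergodic limits in the manner of Dynkin~\cite{dynkin}.

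\item For dominated families of measures, the factorization criterion is due to Halmos and Savage~\cite{HS}, and the existence of minimal sufficient statistics and $\sigma$-algebras to~\cite{LS,bahadur54}. Section~\ref{sec_exist} gives synthetic generalizations. The posterior already appears as a sufficient statistic in the categorical treatment of Blackwell's standard experiment in~\cite{representable}. That existence can fail without domination has been known since Pitcher~\cite{pitcher}; see also~\cite{LR}.
\end{itemize}

\subsection*{Conventions and notation}

The symbol $\cC$ always denotes a Markov category: a symmetric monoidal category with terminal unit $I$, in which every object carries a commutative comonoid structure compatible with $\otimes$. We suppress associators and unitors, as permitted by~\cite[Theorem~10.17]{fritz}. A \emph{state} is a morphism out of $I$. A morphism is \emph{deterministic} if it commutes with copying, and these morphisms form a subcategory $\Cdet$. We write $\del$ for discarding and $\pr$ for the projections out of a tensor product.

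The categories $\FinStoch$, $\BorelStoch$ and $\Stoch$ consist of Markov kernels between finite sets, standard Borel spaces and measurable spaces. Further, $\Gauss$ consists of affine maps with Gaussian noise, $\SetMulti$ of multivalued functions with nonempty values, and $\FinStoch_\pm$ of real matrices with column sums $1$.

Our string diagrams are simple enough to be written on a line. For $f_i : X \to Y_i$, let
\[
	\pair{f_1,\ldots,f_n} : X \longrightarrow Y_1 \otimes \ldots \otimes Y_n
\]
be the morphism which makes $n$ copies of its input and applies $f_i$ to the $i$-th one. Directly nested brackets can be flattened. An equation $\pair{f_1,\ldots,f_n}p = \pair{g_1,\ldots,g_n}q$ stays true when corresponding entries are permuted, deleted, or postcomposed with the same morphism. We have $\pair{f,g}d = \pair{fd,gd}$ for deterministic $d$, but not in general. For $f : X \to Y$ and $h : X \to Z$, the comonoid laws give
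\begin{equation}
	\label{proj}
	\pair{\id_{X\otimes Y},\, h\,\pr_X}\,\pair{\id_X,f} = \pair{\id_X,f,h}.
\end{equation}

For $p : \Theta \to X$, two morphisms $f,g : X \to Y$ are \emph{$p$-almost surely equal}, written $f =_p g$, if $\pair{\id,f}p = \pair{\id,g}p$. This implies
\[
	\pair{h,f}p = \pair{h,g}p \qquad\text{and}\qquad kf =_p kg
\]
for all $h$ and $k$ of the appropriate types, which we use without comment. We call $f$ \emph{$p$-a.s.\ deterministic} if $\pair{f,f} =_p \pair{\id,\id}f$. This property is invariant under $p$-a.s.\ equality~\cite[Lemma~13.12]{fritz}.

\section{Sufficient morphisms}
\label{sec_suff}

A \emph{statistical model} is any morphism $p : \Theta \to X$, and a \emph{statistic} is a deterministic morphism out of $X$. The following notions are those of~\cite[Definitions~14.3, 15.1, 16.1 and 16.2]{fritz}, except that we do not restrict sufficiency to deterministic morphisms.

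\begin{defn}
	Let $p : \Theta \to X$ be a statistical model.
	\begin{enumerate}
		\item A morphism $t : X \to W$ is \emph{sufficient} for $p$, with \emph{witness} $\beta : W \to X$, if
		\[
			\pair{t,\id}p = \pair{\id,\beta}tp.
		\]
		\item For morphisms $f$ and $t$ out of $X$, we write $f \le t$ if $f =_p ct$ for some $c$. A sufficient statistic $s$ is \emph{minimal sufficient} if $s \le t$ for every sufficient statistic $t$.
		\item A morphism $q$ is \emph{complete} if $gq = hq$ implies $g =_q h$. A morphism $s$ out of $X$ is \emph{complete sufficient} if it is sufficient and $sp$ is complete.
	\end{enumerate}
\end{defn}

A witness is a conditional distribution of the data given $t$ which does not depend on the parameter. In $\Stoch$, completeness is what statisticians call bounded completeness~\cite[Example~15.4]{fritz}.

Postcomposing the two entries of the sufficiency equation gives
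\begin{equation}
	\label{suff}
	\pair{gt,f}p = \pair{g,f\beta}tp
\end{equation}
for all $g$ out of $W$ and $f$ out of $X$. In particular $\beta t p = p$, so that resampling the data given $t$ preserves the model. The next lemma says that a morphism factors through $t$ as soon as its joint distribution with the data is also preserved.

\begin{lem}
	\label{criterion}
	Let $t$ be sufficient for $p$ with witness $\beta$. If $f : X \to Z$ satisfies $\pair{f,\beta t}p = \pair{f,\id}p$, then $f =_p f\beta t$.
\end{lem}

\begin{proof}
	We have
	\[
		\pair{\id,f}p = \pair{\beta t,f}p = \pair{\beta,f\beta}tp = \pair{\id,f\beta t}p.
	\]
	The first step is the assumption. The second is~\eqref{suff} with $g = \beta$. The third is~\eqref{suff} with $f\beta$ and $\id$ in place of $g$ and $f$, and with the entries swapped.
\end{proof}

\section{A common generalization of the theorems of Basu and Bahadur}
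\label{sec_main}

No axioms beyond those of a Markov category are assumed in this section. We first note that an equality in distribution continues to hold jointly with a complete sufficient morphism.

\begin{lem}
	\label{transfer}
	Let $s : X \to V$ be complete sufficient for $p$. If $f,g : X \to Y$ satisfy $fp = gp$, then $\pair{s,f}p = \pair{s,g}p$.
\end{lem}

\begin{proof}
	Let $\alpha$ be a witness for $s$. Since $p = \alpha sp$, we have $f\alpha sp = g\alpha sp$, and hence $f\alpha =_{sp} g\alpha$ by completeness. Now~\eqref{suff} gives
	\[
		\pair{s,f}p = \pair{\id,f\alpha}sp = \pair{\id,g\alpha}sp = \pair{s,g}p. \qedhere
	\]
\end{proof}

Basu's argument applies this to the equation which expresses ancillarity. But once a witness has been chosen, the sufficiency of another morphism is an equation of the form $fp = gp$ as well. This leads to our main result.

\begin{thm}
	\label{main}
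	Let $p : \Theta \to X$ be a statistical model in any Markov category, and let $s : X \to V$ be a complete sufficient morphism.
	\begin{enumerate}
		\item\label{main_ci} Let $f : X \to Y$ be arbitrary, and let $t : Y \to W$ be sufficient for $fp$ with witness $\beta$. Then
		\begin{equation}
			\label{ci}
			\pair{s,\pair{t,\id}f}\,p = \pair{s,\pair{\id,\beta}tf}\,p
		\end{equation}
		as morphisms $\Theta \to V \otimes W \otimes Y$.
		\item\label{main_min} If $t : X \to W$ is any sufficient morphism for $p$, with witness $\beta$, then $s =_p (s\beta)t$.
		\item\label{main_det} The morphism $s$ is $p$-a.s.\ deterministic.
	\end{enumerate}
\end{thm}

On the right of~\eqref{ci}, the output $Y$ is generated from $W$ alone. The equation therefore says that $Y$ is independent of the parameter and of $V$ jointly, given $W$.

\begin{proof}
	For~\ref{main_ci}, the sufficiency of $t$ reads $\pair{t,\id}fp = \pair{\id,\beta}tfp$, and we apply Lemma~\ref{transfer}.

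	For~\ref{main_min}, take $f = \id$ in~\eqref{ci} and discard $W$. This gives $\pair{s,\id}p = \pair{s,\beta t}p$, so Lemma~\ref{criterion} applies.

	For~\ref{main_det}, let $\alpha$ be a witness for $s$ and put $q := sp$. From $s\alpha q = q$ and completeness we get $s\alpha =_q \id$. Therefore
	\[
		\pair{s,s,\id}p = \pair{s,\pair{\id,\alpha}s}p = \pair{s\alpha,\id,\alpha}q = \pair{\id,\id,\alpha}q = \pair{\pair{\id,\id}s,\id}p.
	\]
	Here the first step is~\eqref{ci} with $f = \id$ and $t = s$, while the second and fourth are instances of~\eqref{suff}.
\end{proof}

\begin{rem}
	A morphism $a : X \to Y$ is \emph{ancillary} if $ap = \psi\,\del_\Theta$ for some state $\psi$. This says exactly that $\del_Y$ is sufficient for $ap$, with witness $\psi$. For $f = a$ and $t = \del_Y$, equation~\eqref{ci} becomes $\pair{s,a}p = sp \otimes \psi$. This is Basu's theorem in the form of~\cite[Theorem~15.8]{fritz}.
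\end{rem}

\begin{cor}
	\label{bahadur}
	In any Markov category, a complete sufficient statistic is minimal sufficient. If a model has a complete sufficient statistic, then all of its minimal sufficient statistics are complete sufficient.
\end{cor}

\begin{proof}
	The first claim is Theorem~\ref{main}\ref{main_min}. For the second, let $s$ be a complete sufficient statistic and $t$ a minimal one, so that $t =_p cs$ for some $c$. If $gtp = htp$, then $\pair{s,gt}p = \pair{s,ht}p$ by Lemma~\ref{transfer}. Applying $c$ to the first entry gives $\pair{t,gt}p = \pair{t,ht}p$. Since $t$ is deterministic, this means $g =_{tp} h$.
\end{proof}

In particular, Bahadur's theorem holds for signed kernels and for quasi-Borel spaces, where~\cite[Theorem~16.3]{fritz} does not apply. It also holds in every diagram category~\cite[Section~7]{fritz}, and thus for stochastic processes, with no axioms to verify.

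\begin{rem}
	In $\Stoch$, completeness is necessary for a sufficient statistic $s$ to satisfy Theorem~\ref{main}\ref{main_ci}, by an observation of Lehmann~\cite{lehmann}. Indeed, suppose that $\varphi : V \to [-1,1]$ has mean zero for all parameters. Let $a : X \to \{0,1\}$ output $1$ with probability $\frac12(1 + \varphi(s(x)))$. Then $a$ is ancillary, and its independence from $s$ forces $\varphi = 0$ almost surely. For part~\ref{main_min}, less than completeness is needed, as we show next.
\end{rem}

\section{Rigid models and a converse for standard Borel spaces}
\label{sec_rigid}

\begin{defn}
	A morphism $q : \Theta \to V$ is \emph{rigid} if every $k : V \to V$ with $kq = q$ satisfies $k =_q \id$.
\end{defn}

This is the special case of completeness in which one of the two morphisms is the identity, so complete morphisms are rigid.

Following~\cite[Definition~13.16]{fritz}, we call $\cC$ \emph{strictly positive} if for all $r : \Theta \to A$, $f : A \to Y$ and $g : Y \to Z$ such that $gf$ is $r$-a.s.\ deterministic, we have
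\begin{equation}
	\label{spos}
	\pair{g,\id}f =_r \pair{gf,f}.
\end{equation}
Requiring this only for $r = \id$ defines \emph{positivity}. The category $\Stoch$ is strictly positive~\cite[Example~13.19]{fritz}, and hence so is its full subcategory $\BorelStoch$.

\begin{thm}
	\label{rigid_min}
	Let $\cC$ be strictly positive and $p : \Theta \to X$ a model. Suppose that $s : X \to V$ and $\alpha : V \to X$ are morphisms such that $sp$ is rigid and $\alpha sp = p$. Then $s$ is sufficient and $p$-a.s.\ deterministic, and $s =_p se$ for every $e : X \to X$ with $ep = p$. In particular, $s \le t$ for every sufficient morphism $t$.
\end{thm}

\begin{proof}
	Put $q := sp$ and suppose $ep = p$. Then $se\alpha q = q$, so rigidity gives $se\alpha =_q \id$. In particular $se\alpha$ is $q$-a.s.\ deterministic, and~\eqref{spos} yields
	\begin{equation}
		\label{rigid_eq}
		\pair{se,\id}\alpha =_q \pair{se\alpha,\alpha} =_q \pair{\id,\alpha}.
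	\end{equation}
	Composing with $q$ gives $\pair{se,\id}p = \pair{\id,\alpha}q$. For $e = \id$ this says that $s$ is sufficient with witness $\alpha$. Since the right-hand side does not involve $e$, we also get $se =_p s$. Taking $e = \beta t$ for a witness $\beta$ of $t$ shows $s \le t$. Finally,~\eqref{suff} together with~\eqref{rigid_eq} for $e = \id$ gives
	\[
		\pair{s,s,\id}p = \pair{\id,\pair{s,\id}\alpha}q = \pair{\id,\id,\alpha}q = \pair{\pair{\id,\id}s,\id}p. \qedhere
	\]
\end{proof}

Thus one may either drop strict positivity or weaken completeness to rigidity. To see that one cannot do both, we use the following construction. Fix some nonempty finite sets, regarded as distinct \emph{sorts}, and some matrices in $\FinStoch_\pm$ between products of sorts. The Markov category \emph{generated} by these has the words in the sorts as objects. Its morphisms are the matrices which arise as values of well-sorted string diagrams in the generators. It maps faithfully to $\FinStoch_\pm$, so that equations can be tested on matrices.

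\begin{ex}
	\label{rigid_ex}
	Take a one-element sort $\Theta$ and two three-element sorts $V$ and $W$. Let $q : \Theta \to V$ be the uniform distribution, and let $u : V \to W$ and $c : W \to V$ both be given by the matrix
	\[
		M = \frac13 \begin{pmatrix} -1 & 2 & 2 \\ 2 & -1 & 2 \\ 2 & 2 & -1 \end{pmatrix},
	\]
	which is symmetric and satisfies $M^2 = 1$. In a string diagram $V \to V$, the output is joined to the input by a unique directed path, and everything off that path is discarded. The diagram therefore evaluates to some $(cu)^n = \id$. Hence $q$ is rigid in the generated category.

	Now consider the model $p := \pair{\id,u}q = \pair{c,\id}uq$ on $V \otimes W$, whose entries are those of $M/3$. The statistics $\pr_V$ and $\pr_W$ are sufficient, with witnesses $\pair{\id,u}$ and $\pair{c,\id}$, and $\pr_V\, p = q$ is rigid. All entries of $p$ are nonzero, so $p$-a.s.\ equality is equality. Since $\pr_V$ does not factor through $\pr_W$, it is not minimal.
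\end{ex}

We now turn to measure-theoretic probability. Two models $p : \Theta \to X$ and $q : \Theta \to V$ are \emph{Blackwell equivalent} if $q = fp$ and $p = \alpha q$ for some morphisms $f$ and $\alpha$.

\begin{thm}
	\label{borel}
	Let $p : \Theta \to X$ be any model in $\BorelStoch$.
	\begin{enumerate}
		\item\label{borel_a} A sufficient statistic $s$ is minimal sufficient if and only if $sp$ is rigid.
		\item\label{borel_b} The model $p$ has a minimal sufficient statistic if and only if it is Blackwell equivalent to a rigid model. In particular, this property is invariant under Blackwell equivalence.
	\end{enumerate}
\end{thm}

The proof uses Hopf's ergodic theorem~\cite[Chapter~3]{krengel} in the following form. Let $k : V \to V$ be a Markov kernel with an invariant probability measure $m$. Then the measurable sets $T$ with $k(T|-) = 1_T$ $m$-a.e.\ form a $\sigma$-algebra $\mathcal{I}_m$, which contains the $m$-null sets. For every bounded measurable $\varphi$,
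\[
	\frac1n \sum_{j<n} \int \varphi(w)\, k^j(dw|v) \longrightarrow \mathbb{E}_m[\varphi \,|\, \mathcal{I}_m](v) \qquad \text{for $m$-a.e.\ $v$.}
\]

\begin{proof}
	The ``if'' part of~\ref{borel_a} is Theorem~\ref{rigid_min}. Conversely, let $s : X \to V$ be minimal sufficient, put $q := sp$, and suppose $kq = q$. Choose a compact metrizable topology on $V$ which induces its Borel structure. Then the space $PV$ of probability measures is compact metrizable in the weak topology. Define a Borel map $r : V \to PV$ by
	\[
		r(v) := \lim_{n\to\infty} \frac1n \sum_{j<n} k^j(-|v)
	\]
	where the limit exists, and by $r(v) := \delta_v$ elsewhere. This definition does not involve the parameter.

	Fix $\theta \in \Theta$ and put $m := q(-|\theta)$. Apply the ergodic theorem to a countable dense set $\Phi \subseteq C(V)$. It shows that the limit exists $m$-a.e., and that $v \mapsto \int \varphi \, dr(v)$ is a version of $\mathbb{E}_m[\varphi \,|\, \mathcal{I}_m]$ for each $\varphi \in \Phi$. The integrals against these $\varphi$ generate the Borel structure of $PV$, so $r$ is $\mathcal{I}_m$-measurable. For every Borel set $B \subseteq PV$ we therefore have
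	\[
		\int_{r^{-1}(B)} \varphi \, dm = \int_{r^{-1}(B)} \left( \int \varphi \, dr(v) \right) m(dv) \qquad (\varphi \in \Phi).
	\]
	As $\theta$ was arbitrary, this says that $r$ is sufficient for $q$, with witness the kernel $\samp : PV \to V$ given by $\samp(T|\nu) = \nu(T)$.

	Sufficient statistics compose~\cite[Lemma~14.4]{fritz}, so $rs$ is sufficient for $p$. By minimality, $s =_p crs$ for some $c$. Then $\pair{s,s}p = \pair{s,crs}p$, which means $\id =_q cr$ because $s$ is deterministic. Thus for every $\theta$ and every Borel set $T \subseteq V$, the function $1_T$ agrees $m$-a.e.\ with the $\mathcal{I}_m$-measurable function $c(T|r(-))$. It follows that $T \in \mathcal{I}_m$, that is, $k(T|-) = 1_T$ $m$-a.e. Hence $k =_q \id$.

	For~\ref{borel_b}, a minimal sufficient $s$ makes $p$ Blackwell equivalent to $sp$, which is rigid by~\ref{borel_a}. Conversely, let $q = fp$ be rigid and $p = \alpha q$. By Theorem~\ref{rigid_min}, the kernel $f : X \to V$ is sufficient, $p$-a.s.\ deterministic, and below every sufficient statistic. It is therefore enough to find a statistic $s =_p f$. Almost sure determinism gives $f(T|x) \in \{0,1\}$ almost surely for each $T$ in a countable base of $V$. So the Borel set of those $x$ for which $f(-|x)$ is a Dirac measure has full measure for all parameters. Let $s(x)$ be the atom of $f(-|x)$ on this set, and let $s$ be constant on its complement.
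\end{proof}

\begin{ex}
	Consider the model consisting of the distributions $\frac13(1,1,1)$ and $\frac16(1,2,3)$ on three points. It is not complete, since $(1,-2,1)$ has mean zero under both. The likelihood ratio is injective, so the identity is minimal sufficient (see Theorem~\ref{factorization}), and the model is rigid. Hence Theorem~\ref{rigid_min} goes beyond Bahadur's theorem already in $\FinStoch$.
\end{ex}

\begin{ex}
	\label{multi_ex}
	Theorem~\ref{borel}\ref{borel_a} fails in $\SetMulti$. Consider the model on $\{a,b\}$ whose two sets of possible outcomes are $\{a\}$ and $\{a,b\}$. A sufficient statistic must keep these sets distinct and is therefore injective, so the identity is minimal sufficient. But the model is preserved by $a \mapsto \{a\}$, $b \mapsto \{a,b\}$, and so it is not rigid.
\end{ex}

\section{The Fisher--Neyman theorem is equivalent to strict positivity}
\label{sec_FN}

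The proof of Bahadur's theorem in~\cite{fritz} uses strict positivity through the Fisher--Neyman theorem. Since we have removed the axiom from the former, one may ask whether it can be removed from the latter. It cannot be weakened at all.

\begin{thm}
	\label{FN}
	For a Markov category $\cC$, the following are equivalent:
	\begin{enumerate}
		\item\label{FN_a} $\cC$ is strictly positive.
		\item\label{FN_b} A statistic $s : X \to V$ is sufficient for a model $p : \Theta \to X$ whenever there is $\alpha : V \to X$ with $\alpha sp = p$ and $s\alpha =_{sp} \id$.
	\end{enumerate}
\end{thm}

Note that~\ref{FN_b} does not require $\alpha$ itself to be the witness.

\begin{proof}
	That~\ref{FN_a} implies~\ref{FN_b} is~\cite[Theorem~14.5]{fritz}. Assume~\ref{FN_b}, and let $r$, $f$ and $g$ be as in~\eqref{spos}, with $d := gf$ being $r$-a.s.\ deterministic. Write $F := \pair{g,\id}f : A \to Z \otimes Y$, and put
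	\[
		V := A \otimes Z, \qquad X := V \otimes Y, \qquad p := \pair{\id,F}r, \qquad s := \pr_V, \qquad \alpha := \pair{\id,F}\pr_A.
	\]
	Then $q := sp = \pair{\id,d}r$ and $\alpha q = p$, while $s\alpha = \pair{\id,d}\pr_A$. Moreover,
	\[
		\pair{\id_V,s\alpha}q = \pair{\id,d,\id,d}r = \pair{\id_V,\id_V}q.
	\]
	The first step is~\eqref{proj}. After swapping the two middle outputs, the second step is the equation $\pair{\id,\id,d,d}r = \pair{\id,\id,\pair{\id,\id}d}r$, which holds as $d$ is $r$-a.s.\ deterministic. Hence $s\alpha =_q \id$.

	By~\ref{FN_b}, the statistic $s$ has a witness $\gamma : V \to X$. Since $\pair{s,\pr_Y} = \id_X$, equation~\eqref{suff} gives $p = \pair{\id_V,\pr_Y\gamma}q$. From $\id =_q s\alpha$ we get $\pr_Y\gamma =_q h\,\pr_A$, where $h := \pr_Y\gamma\pair{\id,d}$. Using~\eqref{proj} once more,
	\[
		\pair{\id,F}r = p = \pair{\id_V,h\,\pr_A}q = \pair{\id,d,h}r.
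	\]
	Discarding $Z$ shows that $h =_r f$. Substituting this back gives $F =_r \pair{d,f}$, which is~\eqref{spos}.
\end{proof}

The next example shows that positivity is strictly weaker than strict positivity. By Theorem~\ref{FN}, it is thus a positive Markov category in which the Fisher--Neyman theorem fails.

\begin{ex}
	\label{pos_ex}
	Take sorts $A = \{0,1,2\}$, $Z = \{0,1\}$ and $Y = \{0,1\}$. Consider the Markov category generated by the state $r : I \to A$ which is uniform on $\{0,1\}$, together with $F : A \to Z \otimes Y$ given by
	\[
		F(z,y|a) := \begin{cases} \frac12\,\delta_{z,a} + (-1)^{z+y} & \text{if } a \in \{0,1\}, \\[2pt] \frac14 & \text{if } a = 2. \end{cases}
	\]
	The marginal $F_Y$ is uniform for every input. The marginal $F_Z$ outputs $a$ for $a \in \{0,1\}$ and is uniform for $a = 2$. Thus $F_Z = \pr_Z F$ is $r$-a.s.\ deterministic. If the category were strictly positive, then~\eqref{spos} for $f = F$ and $g = \pr_Z$ would marginalize to $F =_r \pair{F_Z,F_Y}$, which fails at $a = 0$.

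	To prove positivity, take any string diagram and follow one of its output wires downwards through copy nodes. It ends either at an input of the diagram or at a generator. In the second case, the marginal on this wire is $r\,\del$, or it is $F_Z$ or $F_Y$ precomposed with $r\,\del$ or with a projection onto an input. (No other case occurs, since $F$ has no output of sort $A$.) Each of these matrices has a column which is uniform on two points, so none is deterministic.

	Now suppose that $G : U \to U_1 \otimes U_2$ has deterministic marginal $G_1$. Then the marginal on each wire of $U_1$ is deterministic, so each such wire is a copy of an input. By the comonoid laws these copies can be made before anything else happens, which means that $G = \pair{G_1,G_2}$. Applied to $G = \pair{g,\id}f$ with $gf$ deterministic, this is positivity.
\end{ex}

\section{Dense priors and the existence of minimal sufficient statistics}
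\label{sec_exist}

Corollary~\ref{bahadur} settles the existence problem for models with a complete sufficient statistic. To treat other models, we use an abstract form of domination.

\begin{defn}
	A state $\mu : I \to \Theta$ is a \emph{dense prior} for $p : \Theta \to X$ if $fp =_\mu gp$ implies $fp = gp$ for all parallel $f$ and $g$ out of $X$. It is \emph{faithful} if $\mu$-a.s.\ equality implies equality.
\end{defn}

A faithful state on $\Theta$ is a dense prior for every model with parameter space $\Theta$.

\begin{ex}
	\label{faithful_ex}
	In $\FinStoch$, $\Gauss$ and $\SetMulti$, every nonempty object has a faithful state: the uniform distribution, the standard normal distribution and the full subset, respectively.
\end{ex}

\begin{ex}
	\label{dominated}
	In $\BorelStoch$, a model with nonempty $\Theta$ has a dense prior if and only if it is dominated by a $\sigma$-finite measure. Indeed, if $\mu$ is dense, then comparing the indicator function of a $p\mu$-null set with zero shows that $p\mu$ dominates the model. Conversely, if $\lambda$ dominates, then $L^1(\lambda)$ is separable. So there is a countable $\Theta_0 \subseteq \Theta$ whose distributions are dense in the model in total variation. Markov kernels are contractions in total variation, and hence any prior which has an atom at each point of $\Theta_0$ is dense.
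\end{ex}

We say that $\cC$ \emph{has conditional distributions} if every state on a product $X \otimes Y$ is of the form $\pair{\id,f}\psi$~\cite[Definition~11.1]{fritz}. This holds in all four categories just mentioned. It implies that every morphism $t : X \to W$ is sufficient for every state $\psi$ on $X$, by conditioning $\pair{t,\id}\psi$. In particular, a model $p$ is sufficient for any prior $\mu$, and we call a witness $\pi : X \to \Theta$ a \emph{posterior}.

\begin{thm}
	\label{factorization}
	Suppose that $\cC$ has conditional distributions. Let $\mu$ be a dense prior for $p : \Theta \to X$, with posterior $\pi$, and put $\psi := p\mu$. Then $p$-a.s.\ equality coincides with $\psi$-a.s.\ equality, and a statistic $t$ is sufficient for $p$ if and only if $\pi \le t$.
\end{thm}

\begin{proof}
	Equation~\eqref{suff} for the witness $\pi$ gives $\pair{\id,fp}\mu = \pair{\pi,f}\psi$ for every $f$ out of $X$. Since $\mu$ is dense, we obtain
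	\begin{equation}
		\label{dense}
		fp = gp \qquad\Longleftrightarrow\qquad \pair{\pi,f}\psi = \pair{\pi,g}\psi.
	\end{equation}
	If $f =_\psi g$, then $\pair{\pi,\id,f}\psi = \pair{\pi,\id,g}\psi$, and so $f =_p g$ by~\eqref{dense}. The converse follows by precomposing with $\mu$.

	Let $t$ be sufficient for $p$ with witness $\beta$. Then it is also sufficient for $\psi$ with the same witness. From $\beta tp = p$ and~\eqref{dense} we get $\pair{\pi,\beta t}\psi = \pair{\pi,\id}\psi$. Lemma~\ref{criterion} gives $\pi =_\psi \pi\beta t$, and so $\pi \le t$.

	Conversely, suppose $\pi =_\psi ct$, and let $\beta$ witness the sufficiency of $t$ for the state $\psi$. Using~\eqref{suff} and the determinism of $t$,
	\[
		\pair{\pi,t,\id}\psi = \pair{\pair{c,\id}t,\id}\psi = \pair{c,\id,\beta}t\psi = \pair{ct,\pair{\id,\beta}t}\psi = \pair{\pi,\pair{\id,\beta}t}\psi.
	\]
	Now~\eqref{dense} gives $\pair{t,\id}p = \pair{\id,\beta}tp$.
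\end{proof}

For a discrete prior as in Example~\ref{dominated}, the posterior probability of $\theta$ is $\mu(\{\theta\})$ times the density of $p(-|\theta)$ with respect to $\psi$. In $\BorelStoch$, Theorem~\ref{factorization} is therefore the criterion of Halmos and Savage~\cite{HS}.

It remains to turn the posterior into a statistic, by identifying those outcomes on which it agrees.

\begin{defn}
	A \emph{reduction} of $f : X \to Y$ is a deterministic morphism $s : X \to V$ through which $f$ factors, and such that for every state $\rho$ on $X \otimes X$,
	\[
		f\,\pr_1 =_\rho f\,\pr_2 \qquad\Longrightarrow\qquad s\,\pr_1 =_\rho s\,\pr_2.
	\]
\end{defn}

\begin{ex}
	\label{reduction_ex}
	In $\BorelStoch$, the map $X \to PY$ given by $x \mapsto f(-|x)$ is a reduction of $f$, because the Borel $\sigma$-algebra of $Y$ is countably generated. In $\FinStoch$ one takes the same map onto its finite image. In $\Gauss$, a morphism $x \mapsto Mx + \xi$ with Gaussian noise $\xi$ has the reduction $x \mapsto Mx$, as one sees by comparing conditional means.
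\end{ex}

In general, reductions can be built as colimits. We say that $\cC$ \emph{has deterministic colimits} if $\Cdet$ is cocomplete and co-well-powered and the inclusion $\Cdet \to \cC$ preserves small colimits. We say that $\cC$ \emph{has supports of states} if for every state $\rho$ on an object $Z$ there is a deterministic $i : S \to Z$ such that $g =_\rho h$ is equivalent to $gi = hi$. This is the only property of supports that we need.

\begin{prop}
	\label{colimits}
	If $\cC$ has deterministic colimits and supports of states, then every morphism has a reduction.
\end{prop}

\begin{proof}
	Given $f : X \to Y$, consider all deterministic pairs $a,b : S \to X$ with $fa = fb$. Their coequalizers in $\Cdet$ are epimorphisms out of $X$, so they form a set up to isomorphism. Let $s : X \to V$ be their wide pushout in $\Cdet$. Then $sa = sb$ for each such pair. These colimits are also colimits in $\cC$, so $f$ factors through each coequalizer, and hence through $s$.

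	Suppose now that $f\,\pr_1 =_\rho f\,\pr_2$, and let $i$ be a support of $\rho$. Then $\pr_1 i$ and $\pr_2 i$ form one of the pairs above. Therefore $s\,\pr_1 i = s\,\pr_2 i$, which means $s\,\pr_1 =_\rho s\,\pr_2$.
\end{proof}

\begin{thm}
	\label{existence}
	Suppose that $\cC$ has conditional distributions, and let $p$ be a model with a dense prior. Then any reduction of a posterior is a minimal sufficient statistic for $p$.
\end{thm}

\begin{proof}
	We keep the notation of Theorem~\ref{factorization}. A reduction $s$ of $\pi$ is sufficient by that theorem. Let $t$ be another sufficient statistic with witness $\beta$, so that $\pi =_\psi ct$ for some $c$. Consider the state
	\[
		\rho := \pair{\beta,\beta}t\psi = \pair{\id,\beta t}\psi = \pair{\beta t,\id}\psi
	\]
	on $X \otimes X$, where the three expressions agree by~\eqref{suff}. Applying~\eqref{proj} to the last two, we see that a morphism $h$ out of $X$ satisfies $h\,\pr_1 =_\rho h\,\pr_2$ if and only if
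	\begin{equation}
		\label{exchange}
		\pair{\id,\beta t,h}\psi = \pair{\beta t,\id,h}\psi.
	\end{equation}
	For $h = \pi$, the left-hand side equals $\pair{\id,\pair{\beta,c}t}\psi = \pair{\beta,\beta,c}t\psi$. This is symmetric in its first two outputs, so~\eqref{exchange} holds for $h = \pi$. Since $s$ is a reduction of $\pi$, it also holds for $h = s$. Discarding the first output gives $\pair{\beta t,s}\psi = \pair{\id,s}\psi$, and then $s =_\psi s\beta t$ by Lemma~\ref{criterion}. By Theorem~\ref{factorization} this holds $p$-almost surely as well, so that $s \le t$.
\end{proof}

We obtain the following answer to~\cite[Problem~16.4]{fritz}.

\begin{cor}
	\label{all_models}
	Suppose that $\cC$ has conditional distributions, that every non-initial object has a faithful state, and that every morphism has a reduction. Then every statistical model in $\cC$ has a minimal sufficient statistic.
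\end{cor}

\begin{proof}
	If $\Theta$ is not initial, apply Theorem~\ref{existence}. If it is initial, then any two parallel morphisms out of $X$ are $p$-a.s.\ equal. So $\id_X$ is complete sufficient, and Corollary~\ref{bahadur} applies.
\end{proof}

The hypotheses hold in $\FinStoch$ and $\Gauss$ by Examples~\ref{faithful_ex} and~\ref{reduction_ex}. They hold in $\SetMulti$ by Proposition~\ref{colimits}, as the inclusion $\Set \to \SetMulti$ is a left adjoint.

\section{Models without a minimal sufficient statistic}
\label{sec_counter}

Colimits alone do not guarantee existence, even if the Markov category has all of them and they are preserved by the tensor product. Our first example has deterministic colimits, supports of states and a dense prior, and lacks only conditional distributions.

\begin{ex}
	Let $\cC$ have sets as objects, and let a morphism assign to each input a finitely supported signed measure of total mass $1$. This is the Kleisli category of the monad of real affine combinations. Every affine space is free, so $\cC$ is equivalent to the category of possibly empty real affine spaces. It is therefore complete, cocomplete and monoidal closed. We have $\Cdet = \Set$, and the inclusion is a left adjoint. The support of a state is its set of points of nonzero mass.

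	Take $\Theta = \{0,1\}$, on which the uniform prior is faithful, and $X = \{0,1,2,3\}$, with
	\[
		p(-|0) := \delta_0, \qquad p(-|1) := \delta_0 + \delta_1 + \delta_2 - 2\delta_3.
	\]
	Then $p$-a.s.\ equality is equality. For $j \in \{1,2\}$, let $t_j : X \to X$ send $3$ to $j$ and fix the other points. This statistic is sufficient, with the witness that sends $j$ to $2\delta_3 - \delta_j$ and fixes the other points. A minimal sufficient statistic $s$ would factor through $t_1$ and $t_2$, so that $s(1) = s(2) = s(3)$. But then $sp$ would not depend on the parameter, contradicting $\alpha sp = p$ for a witness $\alpha$.
\end{ex}

The second example has nonnegative probabilities, conditional distributions, deterministic colimits and supports of states. It lacks only the dense prior.

\begin{ex}
	A \emph{bornological set} is a set with a family of \emph{bounded} subsets, which contains all finite sets and is closed under subsets and finite unions. A subset of a product is bounded if its projections are. Let $\cC$ have bornological sets as objects. A morphism $f : X \to Y$ is a family of finitely supported probability distributions $f(-|x)$ such that for every bounded $B \subseteq X$:
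	\begin{enumerate}[label=(\roman*)]
		\item the distributions $f(-|x)$ for $x \in B$ are carried by a common bounded set;
		\item their probabilities are rational with a common denominator.
	\end{enumerate}
	Denominators multiply under composition and tensor product, so $\cC$ is a Markov category with the usual operations.

	It has conditionals, even with parameters~\cite[Definition~11.5]{fritz}. For $f : A \to X \otimes Y$, take $f(x,y|a)/f(x|a)$ where $f(x|a) > 0$, and $f(y|a)$ elsewhere. Condition~(i) is inherited from $f$. If $N$ is a common denominator for $f$ on $B \subseteq A$, then $N!$ is one for the conditional on $X \times B$. States have supports, given by finite subsets.

	The deterministic morphisms are the maps which preserve boundedness. Their colimits are computed as for sets, with the bornology generated by the images of bounded sets. Epimorphisms are surjective, so $\Cdet$ is co-well-powered. The inclusion $\Cdet \to \cC$ has a right adjoint. It sends $Y$ to the set of finitely supported rational distributions on $Y$, where a subset is bounded if it has a common bounded carrier and a common denominator. Hence $\cC$ has deterministic colimits.

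	Let $\Theta = \{2,3,\ldots\}$ with only the finite subsets bounded, and let $X = \{2,3,\ldots\} \times \{0,1\}$ with all subsets bounded. Put
	\[
		p(-|n) := \left(1 - \tfrac1n\right)\delta_{(n,0)} + \tfrac1n\,\delta_{(n,1)}.
	\]
	Again $p$-a.s.\ equality is equality. For each $n$, the statistic $X \to X$ which sends $(n,1)$ to $(n,0)$ and fixes everything else is sufficient. Its witness sends $(n,0)$ to $p(-|n)$ and fixes everything else. A minimal sufficient statistic $s$ would therefore satisfy $s(n,0) = s(n,1)$ for all $n$. For its witness $\alpha$, the equation $\alpha sp = p$ then gives $\alpha(-|s(n,0)) = p(-|n)$ for all $n$. Since $s(X)$ is bounded, this contradicts~(ii).
\end{ex}

The dense prior is also needed in $\BorelStoch$, in line with the classical counterexamples~\cite{pitcher,LR}. We include a short example in which the model depends continuously on a compact parameter space.

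\begin{ex}
	Let $X = [0,1]^2 \times \{0,1\}$, and let $\Theta \cong [0,1] \times \{0,1\}$ be the set of horizontal and vertical unit segments $L$ in the square. Under $p(-|L)$, the point $z \in [0,1]^2$ is uniform on $L$. The bit is independent of $z$ and equals $1$ with probability $\kappa_L$, where $\kappa_L = \frac13$ for horizontal $L$ and $\kappa_L = \frac23$ for vertical $L$.

	For fixed $L$, the statistic which resets the bit to $0$ when $z \in L$ is sufficient, because $L$ is a null set for all other parameters. So a minimal sufficient statistic $s$ would satisfy $s(z,0) = s(z,1)$ for almost every $z \in L$, for each $L$. The bit would then be independent of $s$ under every parameter. For a witness $\alpha$ of $s$, the Borel function
	\[
		z \longmapsto \alpha\big([0,1]^2 \times \{1\} \,\big|\, s(z,0)\big)
	\]
	would thus equal $\kappa_L$ almost everywhere on each $L$. By Fubini's theorem, its integral over the square would be both $\frac13$ and $\frac23$.
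\end{ex}

Our proof of Theorem~\ref{borel} is measure-theoretic, and Example~\ref{multi_ex} shows that the hypotheses of Corollary~\ref{all_models} cannot replace the ergodic theorem in it. This leaves the following question.

\begin{prob}
	Which axioms on a Markov category imply that $sp$ is rigid for every model $p$ and every minimal sufficient statistic $s$?
\end{prob}

\end{document}
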